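\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\wt}{\mathrm{wt}}
\DeclareMathOperator{\Pic}{Pic}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Beyond the Castelnuovo bound]{Beyond the Castelnuovo bound: a recursion for high genus Gopakumar--Vafa invariants}
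\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N35 (Primary); 14J33, 14F08 (Secondary)}
\keywords{Gopakumar--Vafa invariants, Castelnuovo bound, wall-crossing, Donaldson--Thomas invariants, black hole entropy.}

\begin{abstract}
Let $X$ be a Calabi--Yau 3-fold with Picard group $\ZZ$, for example a quintic. Its Gopakumar--Vafa invariants of degree $d$ can be non-zero up to a genus of order $d^2$. We prove that, for large $d$, all those of genus $g>33d^{3/2}$ are universal polynomials in the invariants of lower degree. This raises the number of available boundary conditions for the genus $g$ Gromov--Witten potential from order $g^{1/2}$ to order $g^{2/3}$, and it uses no modularity conjecture. We also compute rank zero Donaldson--Thomas invariants from Gopakumar--Vafa invariants in polynomial time. As an application, we show that the S-duality conjecture forces the BPS indices of $X$ to reach the size $\exp(cd^{3/2})$ predicted by black hole entropy.
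\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

A central problem of mirror symmetry is to compute the Gromov--Witten (GW) potentials
\[F_g(t)=\sum_{d}N_{g,d}\,t^d\]
of a compact Calabi--Yau 3-fold in every genus. For the quintic, the structure predicted by the B-model is now established. Finite generation, the holomorphic anomaly equation and orbifold regularity are treated in \cite{CGL1,CGL2,GJR}, and the conifold gap in \cite{CGYZ}. Together they determine $F_g$ from the lower genus potentials up to about $2g/5$ constants. Following \cite{HKQ}, one fixes these constants by prescribing the invariants $N_{g,d}$ of small degree. Each degree gives one \emph{boundary condition}.

The basic source of boundary conditions is the Castelnuovo bound, which concerns the Gopakumar--Vafa (GV) invariants $n^d_g$ defined by
\[\sum_{g\geq0,\,d>0}N_{g,d}\lambda^{2g-2}t^d=\sum_{g\geq 0,\,d>0,\,j\geq1}\frac{n^d_g}{j}\Big(2\sin\frac{j\lambda}{2}\Big)^{2g-2}t^{jd}.\]
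Liu and Ruan \cite{LR} proved that on the quintic $n^d_g=0$ for $g>(d^2+5d+10)/10$, and that this is sharp. See \cite{AFKPS,Liu,LLPZ} for other 3-folds. The bound gives about $\sqrt{10g}$ boundary conditions, which suffice up to genus $53$.

Further conditions come from counts of sheaves supported on surfaces of degree $r$. By the work of Toda and Feyzbakhsh--Thomas \cite{Tod,FT0,FT1,FT2}, these rank zero Donaldson--Thomas (DT) invariants are related to GV-invariants by wall-crossing. S-duality predicts that their generating series are mock modular. This prediction has been used for $r\leq3$ to reach higher genus on several 3-folds \cite{AFKPS,AFKP,CYC,AKP2}, and genus $83$ on the quintic \cite{Hec}. However, surfaces of bounded degree only control a range of the form $g\geq cd^2$. The number of conditions obtained in this way is therefore still of order $g^{1/2}$.

Physics suggests a different scale. Following Katz--Klemm--Vafa \cite{KKV}, define the \emph{BPS indices} $\Omega_{m,d}=\Omega_{-m,d}$ by
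\begin{equation}\label{index}
\Omega_d(q)=\sum_{m\in\ZZ}\Omega_{m,d}\,q^m:=\sum_{g\geq0}n^d_g\,(2+q+q^{-1})^{g+1}.
\end{equation}
They should count five-dimensional black holes of charge $d$ and spin $m$ when $|m|$ is at most a constant times $d^{3/2}$. We show that, beyond a range of this size, the invariants of degree $d$ carry no new information.

\subsection{The main theorems}

Throughout, $X$ is a smooth projective 3-fold with $K_X\cong\oh_X$, $\mathrm H^1(\oh_X)=0$ and $\Pic(X)=\ZZ H$, where $H$ is ample. A polynomial with rational coefficients is called \emph{universal} if it depends on $X$ only through $\kappa:=H^3$ and $c_2(X)\cdot H$.

\begin{theorem}\label{main}
There is an integer $d_0=d_0(X)$ such that, for any $d\geq d_0$ and any
\[g>33\,d^{3/2},\]
the invariant $n^d_g$ is a universal polynomial in the GV-invariants of degree less than $d$. It can be computed from them in $d^{O(1)}$ arithmetic operations.
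\end{theorem}

Thus, of the order $d^2$ invariants allowed by the Castelnuovo bound in degree $d$, only $O(d^{3/2})$ are new. Induction on the degree gives the following.

\begin{corollary}\label{boundary}
For $g\gg0$, the potentials $F_0,\dots,F_{g-1}$ determine $N_{g',d}$ for every genus $g'$ and every $0<d<(g/33)^{2/3}$.
\end{corollary}

The same recursion computes rank zero DT-invariants. For a numerical class $u$ with $\ch_0(u)=0$ and $\ch_1(u)=rH$, $r\geq1$, let $J(u)$ be the Joyce--Song invariant \cite{JS} of Gieseker-semistable sheaves of class $u$. The number
\[e(u):=\frac{(H\cdot\ch_2(u))^2}{2\kappa^2r}-\frac{\ch_3(u)}{\kappa}\]
is unchanged by tensoring with $\oh_X(1)$. Set
\[\sigma(D):=\max\big\{d^{-1}\log^+|\Omega_{m,d}| \;:\; 1\leq d\leq D,\ |m|\leq33\,d\sqrt D\big\}.\]

\begin{theorem}\label{rank_zero}
There is a constant $C=C(X)$ such that the following hold for every integer $D\geq C$.
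\begin{enumerate}[(i)]
\item If $C(r^2+\sqrt{r|e(u)|})\leq D$, then $J(u)$ is a universal polynomial in the GV-invariants of degree at most $D$. It can be computed from them in $D^{O(1)}$ arithmetic operations, and
\[\log^+|J(u)|\leq C\big(r\sqrt D+\sqrt{r|e(u)|}\big)\big(\sigma(D)+\log D\big).\]
\item For all $1\leq d\leq D$ and all $m$, we have $\log^+|\Omega_{m,d}|\leq Cd\,\big(\sigma(D)+\log D\big)$.
\end{enumerate}
\end{theorem}

In particular, all polar terms of the generating series in class $rH$ are determined by GV-invariants of degree $O(r^2)$.

\begin{remark}
That $J(u)$ is some polynomial in rank one invariants is the theorem of Feyzbakhsh--Thomas \cite{FT2}, made unconditional in \cite{LLPZ,Rek}. Explicit recursions are given in \cite{Fey,AKP2}. They compute $J(u)$ from invariants with smaller $r$ and much larger $e$, so the degree needed can grow at every step. We know of no earlier polynomial bound on that degree, nor of an estimate as in (i).
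\end{remark}

The estimate gives an application to the growth of BPS indices. Black hole entropy predicts that $\log|\Omega_{m,d}|$ has order $d^{3/2}$ in the black hole range \cite{KKV}. There is strong numerical evidence for this \cite{HKMT,AKP1}.

\begin{theorem}\label{growth}
Assume that the S-duality Conjecture \ref{Sdual} holds for $X$. Then there are constants $c,A>0$ such that
\[\max_{|m|\leq Ad^{3/2}}|\Omega_{m,d}|\geq\exp(c\,d^{3/2})\]
for infinitely many $d$.
\end{theorem}

\begin{remark}
Theorem \ref{growth} is conditional, and we do not obtain the Bekenstein--Hawking value of $c$. Theorems \ref{main} and \ref{rank_zero} and Corollary \ref{boundary} are unconditional. They are asymptotic statements: the constant $33$ is not optimized, and they do not improve the present numerical records. Since $g^{2/3}$ grows more slowly than $2g/5$, they do not fix $F_g$ completely.
\end{remark}

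\subsection{Method}

As in \cite{MS,LR}, we use wall-crossing in tilt-stability. On a large wall, a stable pair breaks into a stable pair of lower degree and some sheaves supported on surfaces. The invariant $J(u)$ of such a sheaf is unchanged by twisting, so it occurs in infinitely many degrees. For instance, the extremal invariants computed in \cite{LR} are all explicit multiples of the single number $J(\oh_H)=5$. For small $r$, this repetition has been used as a consistency check \cite{AFKPS,CYC}. Our aim is to read off every $J(u)$ needed in degree $d$ from lower degrees.

The difficulty is that, when $g$ has order $d^{3/2}$, surfaces of all degrees up to order $\sqrt d$ contribute to the same invariant. Hence an induction on $r$ is not available. We replace it by an induction on the \emph{cost}
\[w(r,e)=\sqrt{r(2e+R^2r)}+2Rr,\]
where $R$ is a large multiple of $\sqrt d$. The cost extends to stable pairs, for which it depends on the stability condition. It has three properties.
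\begin{enumerate}[(1)]
\item On a wall, the costs of the factors add up to at most the cost of the whole.
\item The cost of a fixed pair first increases and then decreases as one moves away from large volume. If it starts to decrease, the path ends in an empty chamber.
\item Every rank zero class $u$ has a twist such that, for the class $u-[\oh_X(r)]$ of \cite{JS,FT2}, the wall defined by $u$ lies almost exactly at the maximum of the cost.
\end{enumerate}
So each invariant of pairs can be computed by moving downhill, either to large volume or to the empty chamber. Each $J(u)$ is computed by comparing the two sides of a maximum. This makes the whole system of wall-crossing identities triangular. The wall-crossing formula itself is known; the cost function and the resulting induction are the new ingredients.

\subsection{Plan of the paper}
Section \ref{sec_stab} collects the results we use on tilt-stability and counting invariants. Section \ref{sec_walls} describes the large walls. The three properties of the cost are proved in Section \ref{sec_cost}. Section \ref{sec_rec} contains the recursion and the proofs of Theorem \ref{main}, Corollary \ref{boundary} and Theorem \ref{rank_zero}. Theorem \ref{growth} is proved in Section \ref{sec_growth}.

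\subsection*{Notation and conventions}
We work over $\mathbb C$. A \emph{class} is an element of the numerical Grothendieck group of $X$. A \emph{twist} of a class is its product with some $\oh_X(k)$. A \emph{rank zero class} always has $\ch_1=rH$ with $r\geq1$. We write $\log^+x=\log\max\{1,x\}$. Implied constants, and the meaning of ``large'', depend only on $X$.

\section{Stability conditions}\label{sec_stab}

\subsection{Tilt-stability}
We refer to \cite{BMT,BMS} for the following facts. For a class $v$ and $b\in\mathbb R$, put
\[v_i^b:=\frac{H^{3-i}\cdot(e^{-bH}\ch(v))_i}{\kappa},\qquad \Delta(v):=(v_1^b)^2-2v_0v_2^b.\]
Here $v_0=v_0^b$ is the rank, and $\Delta(v)$ does not depend on $b$. For $a>0$, tilt-stability at $(a,b)$ is defined on the tilted heart by the slope
\[\nu_{a,b}(v)=\frac{v_2^b-a^2v_0/2}{v_1^b}.\]
Semistable objects satisfy $\Delta\geq0$. In the region $v_1^b>0$, semistability of objects of class $v$ is constant along each member of a nested family of semicircles. The top points of these semicircles satisfy $\nu_{a,b}(v)=0$.

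Let $v$ be a rank zero class, or a class of non-zero rank with $\Delta(v)\geq0$. For each $\rho>0$ there is one such semicircle of radius $\rho$. Denote its top point by $(\rho,s)$, and set
\begin{equation}\label{xz}
x:=v_1^s=\sqrt{\Delta(v)+\rho^2v_0^2},\qquad z:=v_3^s.
\end{equation}
An object is \emph{semistable at radius $\rho$} if it is semistable at this point. For fixed $\rho$, the numbers $x$ and $z$ are unchanged by twisting. A \emph{decomposition of $v$ at radius $\rho$} is an expression of $v$ as a sum of at least two such classes, all with top point $(\rho,s)$. Every wall gives a decomposition, and $x$ and $z$ are additive in decompositions.

We need the following inequality of Li--Liu--Perry--Zhao. It is the case $\nu=0$ of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{LLPZ}}]\label{BG}
There is a constant $\sC=\sC(X)>0$ such that every object which is semistable at radius $\rho$ satisfies
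\[z\leq\frac{\rho^2}{6}x+\sC\sqrt{\Delta}.\]
\end{theorem}

\subsection{Counting invariants}
For integers $d\geq0$ and $m$, let $v(d,m)$ be the class with
\[(\ch_0,\ \ch_1,\ H\cdot\ch_2,\ \ch_3)=(-1,0,d,m).\]
Let $P_{n,d}$ be the invariant of stable pairs of degree $d$ and Euler characteristic $n$ \cite{PT}. Thus $P_{0,0}=1$, and $P_{n,0}=0$ for $n\neq0$. We use two facts.
\begin{enumerate}[(W1)]
\item Tilt-semistable objects of finite slope have Joyce--Song invariants. These are unchanged by twisting, constant in chambers, and zero when there are no semistable objects. Across walls they obey the formula of \cite{JS,KS}. See \cite[Section 4]{FT1}, and \cite{LLPZ}, \cite[Section 5]{Rek} for arbitrary $X$.
\item At large radius, the invariant of a rank zero class $u$ is $J(u)$ \cite[Lemma 5.2]{Fey}. The semistable objects of rank $1$ are twists of ideal sheaves. Those of class $v(d,m)$ are shifted derived duals of stable pairs, and their invariant is $P_{-m,d}$ \cite{Tod,FT2}.
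\end{enumerate}

By the GW/PT correspondence \cite{PP,Par} and the finiteness of GV-invariants \cite{DIW}, we have
\begin{equation}\label{GVPT}
\sum_{n,d}P_{n,d}\,q^nt^d=\exp\Big(\sum_{d,j\geq1}\frac1j\,\frac{q_j^2\,\Omega_d(q_j)}{(1+q_j)^4}\,t^{jd}\Big),\qquad q_j:=-(-q)^j.
\end{equation}
Curves of degree $d$ in $X$ have arithmetic genus $O(d^2)$ \cite{LLPZ}. By \cite[Proposition 5.3]{LR}, the same bound holds for non-zero GV-invariants. Hence there is a constant $C_0$ with
\begin{equation}\label{cast}
\Omega_{m,d}=0\quad\text{for } |m|>C_0d^2.
\end{equation}

\section{Walls}\label{sec_walls}

This section recalls the shape of large walls, in coordinates suited to the next one. Compare \cite[Section 3]{LR} and \cite[Section 3]{AKP2}.

\begin{lemma}\label{ranks}
Consider a decomposition of $v$ at radius $\rho$.
\begin{enumerate}[(i)]
\item If $v_0=0$ and $x<2\rho$, then all factors have rank zero.
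\item If $v_0=\pm1$ and $x<3\rho$, then one factor has rank $v_0$ and all others have rank zero. In this case $x\geq\rho+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{xz}, a factor of rank $k$ contributes at least $\rho|k|$ to $x$. So the absolute values of the ranks add up to less than $2$ in (i), and to less than $3$ in (ii). A rank zero factor contributes at least $1$ to $x$.
\end{proof}

For a rank zero class $u$ we have $x=r$ and $z=-e(u)$. Its center $s(u)=H\cdot\ch_2(u)/(\kappa r)$ does not depend on $\rho$, and twisting by $\oh_X(1)$ increases it by $1$. Rank zero classes with the same center have equal slopes everywhere. Hence Lemma \ref{ranks}(i) shows that the invariant of $u$ equals $J(u)$ at every radius $\rho>r/2$. Applying Theorem \ref{BG} and letting $\rho\to r/2$, we get
\begin{equation}\label{rk0bound}
J(u)\neq0\quad\Longrightarrow\quad e(u)\geq-\frac{r^3}{24}-\sC r.
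\end{equation}

For a class of rank $0$ or $-1$, define its \emph{coordinates} at radius $\rho$ by
\[\xi:=x+\rho v_0,\qquad e:=-z-\frac{\rho^3}{6}v_0.\]
They are additive in decompositions and unchanged by twisting. A rank zero class has coordinates $(r,e(u))$, and $v(0,0)$ has coordinates $(0,0)$.

For $v(d,m)$ with $d\geq1$, write $\delta=d/\kappa$ and $\mu=m/\kappa$. Then $x=s=\sqrt{\rho^2+2\delta}$ and $z=\mu-s\delta+s^3/6$. A direct computation gives
\begin{equation}\label{coords}
\rho=\frac{\delta}{\xi}-\frac{\xi}{2},\qquad e=\frac{\delta^2}{2\xi}+\frac{\delta\xi}{2}-\frac{\xi^3}{24}-\mu,\qquad \frac{\mathrm de}{\mathrm d\xi}=-\frac{\rho^2}{2}.
\end{equation}
So $\xi$ decreases to $0$ as $\rho\to\infty$. Let $P^\rho(d,m)$ be the invariant of $v(d,m)$ at radii slightly \emph{smaller} than $\rho$. Theorem \ref{BG} gives
\begin{equation}\label{rk1bound}
P^\rho(d,m)\neq0\quad\Longrightarrow\quad e\geq-\frac{\rho^2\xi}{6}-\sC\sqrt{2\delta}.
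\end{equation}
For $d=0$ we have $x=\rho$, so there are no walls and $P^\rho(0,m)=P_{-m,0}$.

\begin{proposition}\label{wcf}
Let $v=v(d,m)$ and assume that $\delta<4\rho^2$. As the radius increases through $\rho$, the invariant of $v$ changes by
\begin{equation}\label{jump}
\sW_\rho(d,m):=\sum_{l\geq1}\frac1{l!}\sum P^\rho(d',m')\prod_{i=1}^l(-1)^{\chi(u_i,v)-1}\chi(u_i,v)\,J(u_i).
\end{equation}
The inner sum runs over the decompositions
\[v=v(d',m')\otimes\oh_X(c)+u_1+\dots+u_l\]
at radius $\rho$, where the $u_i$ are rank zero classes, $c=\sum r_i\leq\xi$ and $0\leq d'<d$. If such a decomposition exists, then $\rho\leq\delta$, and $\rho^2$ is a rational number determined by $(d,d',c)$.
\end{proposition}

\begin{proof}
The assumption means that $x<3\rho$, so Lemma \ref{ranks}(ii) applies. We have $r_i\leq\xi<2\rho$, so the invariant of $u_i$ near the wall is $J(u_i)$. The $u_i$ have the same center, hence $\chi(u_i,u_j)=0$. The wall-crossing formula therefore reduces to its semi-primitive form, which is \eqref{jump}; see also \cite[Proposition 3.1]{AKP2}.

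Since $\xi\geq1$, \eqref{coords} gives $\rho\leq\delta$. Finally, $s^2=\rho^2+2d/\kappa$ and $(s-c)^2=\rho^2+2d'/\kappa$. Subtracting shows that $s$ is a rational number determined by $(d,d',c)$, and hence so is $\rho^2$.
\end{proof}

We call the summands of \eqref{jump} \emph{wall terms}. The \emph{factors} of a wall term are the numbers $J(u_i)$, together with $P^\rho(d',m')$ if $d'\geq1$. Terms with $d'=0$ and $m'\neq0$ vanish and are omitted.

The next lemma is only used in Section \ref{sec_growth}. It is well known when $\sC=0$ \cite{Tod,FT0}.

\begin{lemma}\label{vacuum}
Let $u=[\oh_X]-[\oh_X(-r)]$, so that $e(u)=-r^3/24$. For large $r$ we have $|J(u)|=\chi(\oh_X(r))\geq1$.
\end{lemma}

\begin{proof}
By Theorem \ref{BG}, there is no semistable object of class $u$ when $\rho^2<r^2/4-6\sC$. Consider a wall with $\rho^2\geq r^2/4-6\sC$, and a decomposition into classes of semistable objects, not all of rank zero. For large $r$ we have $2\rho>r-1$ and $3\rho>r$. So there are exactly two factors $v_\pm$, of ranks $\pm1$. Their values of $x$ lie in $r/2+\ZZ$, are at least $\rho$, and add up to $r$. Hence both equal $r/2$. It follows that
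\[v_+=(1,0,-d,m_+),\qquad v_-\otimes\oh_X(r)=v(d,m_-),\qquad 2d/\kappa=r^2/4-\rho^2\leq6\sC.\]
Additivity of $z$ gives $m_++m_-=rd$. Since $d$ is bounded, Lemma \ref{ranks}(ii) shows that $v_\pm$ have no walls beyond a radius independent of $r$. Theorem \ref{BG} at that radius bounds $m_\pm$ from above. So $d=0$ for large $r$. Theorem \ref{BG} then gives $m_\pm\leq0$, hence $m_\pm=0$. The only contribution thus comes from $\oh_X$ and $\oh_X(-r)[1]$, and it equals $\pm\chi(\oh_X(r))$.
\end{proof}

\section{The cost function}\label{sec_cost}

In this section and the next, we fix a large integer $D$ and set
\[W:=\frac D\kappa,\qquad R:=\big(256D+\sqrt2\big)^{1/2},\qquad \eta:=\frac1{8\kappa}.\]
We only consider degrees $d\leq D$ and radii $\rho\geq R$. Then $\delta\leq W\leq R^2$, so Proposition \ref{wcf} applies. Since $R^2$ is irrational, no wall has radius $R$. As $D$ is large, we also have $R\leq W$.

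\begin{definition}
The \emph{cost} of a point of the cone $K:=\{(\xi,e):\xi>0,\ 2e+R^2\xi>0\}$ is
\[w(\xi,e):=\sqrt{\xi(2e+R^2\xi)}+2R\xi.\]
For a rank zero class we write $w(u):=w(r,e(u))$. We call $u$ \emph{admissible} if $2e(u)+R^2r\geq R^2r/2$.
\end{definition}

The cone $K$ is closed under addition, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{super}
\sum_i w(\xi_i,e_i)\leq w\Big(\sum_i\xi_i,\sum_ie_i\Big).
\end{equation}

\subsection{The cost of a stable pair}
Fix $v(d,m)$ with $1\leq d\leq D$. Let $\xi_R$ be its coordinate $\xi$ at radius $R$. From $\delta=\xi_R(R+\xi_R/2)$ we get
\begin{equation}\label{xiR}
\xi_R\leq R,\qquad \delta\leq\tfrac32R\,\xi_R.
\end{equation}
By \eqref{coords}, along the path $0<\xi\leq\xi_R$ we have
\[\xi(2e+R^2\xi)=p(\xi):=\delta^2-2\mu\xi+(\delta+R^2)\xi^2-\frac{\xi^4}{12}.\]
The derivative of $2e+R^2\xi$ is $R^2-\rho^2\leq0$. Hence
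\[I:=\{\xi\in[0,\xi_R]:p(\xi)>0\}\]
is an interval containing $0$. On $I$, the cost of $v(d,m)$ is the smooth function $w(\xi)=\sqrt{p(\xi)}+2R\xi$. It satisfies
\begin{equation}\label{at0}
w(0)=\delta,\qquad w'(0)=2R-\frac md.
\end{equation}
For $\xi>0$ in $I$, put $T=\sqrt{R^2+2e/\xi}$. Then $p=\xi^2T^2$ and $p'=\xi(T^2+R^2-\rho^2)$, so
\begin{equation}\label{deriv}
w=\xi(T+2R),\qquad w'=\frac{T^2+4RT+R^2-\rho^2}{2T}.
\end{equation}

\begin{lemma}\label{unimodal}
At every point of $I$ where $w'\leq R/2$, we have
\begin{equation}\label{concave}
(\sqrt p)'<0\quad\text{and}\quad w''\leq-\frac{R^2}{4\sqrt p}.
\end{equation}
Consequently, the following hold for $\xi_0\in I$.
\begin{enumerate}[(i)]
\item If $w'(\xi_0)\leq R/2$, then $w'$ is strictly decreasing on $I\cap[\xi_0,\infty)$, and $\xi_R\notin I$.
\item If $w'(\xi_0)\geq0$, then $w$ is increasing on $[0,\xi_0]$.
\end{enumerate}
\end{lemma}

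\begin{proof}
Let $f=\sqrt p$. If $w'\leq R/2$, then $f'\leq-3R/2$. Hence
\[ff''=\tfrac12p''-(f')^2\leq\delta+R^2-\tfrac94R^2\leq-\tfrac14R^2,\]
which is \eqref{concave}. So once the inequality $w'\leq R/2$ holds, it continues to hold as $\xi$ increases, and $w'$ decreases strictly. If $\xi_R\in I$, then \eqref{deriv} gives $w'(\xi_R)=T/2+2R>R/2$. This proves (i). For (ii), if $w'(\xi)\leq0$ for some $\xi<\xi_0$, then (i) gives $w'(\xi_0)<0$.
\end{proof}

Next we check that the cost is defined, and not too small, on every class with non-zero invariant.

\begin{lemma}\label{positive}
\leavevmode
\begin{enumerate}[(i)]
\item If $r\leq R$ and $J(u)\neq0$, then $u$ is admissible.
\item If $1\leq d\leq D$, $\rho\geq R$ and $P^\rho(d,m)\neq0$, then the corresponding $\xi$ lies in $I$, and $w(\xi)\geq1/\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{rk0bound}, $2e(u)\geq-(R^2/12+2\sC)r$. This proves (i), since $R$ is large.

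For (ii) we use induction on $d$. Suppose first that $P^R(d,m)\neq0$. Since $\delta\geq1/\kappa$, \eqref{xiR} gives $\sqrt{2\delta}\leq\sqrt{2\kappa}\,\delta\leq\frac32\sqrt{2\kappa}\,R\xi_R$. By \eqref{rk1bound}, at radius $R$ we have
\[2e+R^2\xi_R\geq\big(\tfrac23R-3\sC\sqrt{2\kappa}\big)R\,\xi_R>0.\]
So $\xi_1:=\xi_R$ lies in $I$, and $w(\xi_1)\geq2R\xi_R\geq\delta$.

If instead $P^R(d,m)=0$, there is a non-zero wall term at some radius between $R$ and $\rho$. Let $\xi_1\geq1$ be the corresponding coordinate. The factors of this term have coordinates in $K$, by (i), \eqref{xiR} and the induction hypothesis. By additivity $\xi_1\in I$, and $w(\xi_1)\geq2R$.

In both cases $\xi\leq\xi_1$, so $\xi\in I$. Lemma \ref{unimodal} gives $w(\xi)\geq\min\{w(0),w(\xi_1)\}\geq1/\kappa$.
\end{proof}

\subsection{Placing a rank zero class at the maximum}

\begin{proposition}\label{place}
Let $u$ be an admissible class with $w(u)\leq W$. After replacing $u$ by a suitable twist, we have $u-[\oh_X(r)]=v(d,m)$ with $1\leq d\leq D$, and the following hold.
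\begin{enumerate}[(i)]
\item This is a decomposition of $v(d,m)$ at a radius $\rho>R$, where $\xi=r$. Moreover, $\chi(u,v(d,m))$ is a positive integer.
\item $P^R(d,m)=0$.
\item $w(\xi)\leq w(u)+\eta$ for all $\xi\in I$.
\item $w(\xi)\leq w(u)-1$ for all $\xi\in I$ with $|\xi-r|\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T=\sqrt{R^2+2e(u)/r}$ and $\rho_*=\sqrt{T^2+4RT+R^2}$. Admissibility means that $T\geq R/\sqrt2$. Hence
\[T+R\leq\rho_*\leq T+2R\leq4T.\]
Twist $u$ so that $\rho:=s(u)-r$ lies in $(\rho_*-1,\rho_*]$. Then $\rho>\max\{R,T\}$. The class $u-[\oh_X(r)]$ has the form $v(d,m)$ with $\delta=r(\rho+r/2)>0$. Since $(T+2R)^2-\rho_*^2=3R^2$, we have
\[T+2R-\rho_*\geq\frac{3R^2}{2(T+2R)}=\frac{3R^2r}{2w(u)}\geq r.\]
Therefore $\delta\leq r(T+2R)=w(u)\leq W$, that is, $d\leq D$.

At radius $\rho$, the classes $u$, $-[\oh_X(r)]$ and $v(d,m)$ all have center $\rho+r$. So we have a decomposition, and $v(d,m)$ has coordinates $(r,e(u))$ there. By Riemann--Roch,
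\[\chi(u,v(d,m))=\chi(u\otimes\oh_X(-r))=\frac{\kappa r}{2}(\rho^2-T^2+R^2)+\frac{r}{12}\,c_2(X)\cdot H.\]
This is positive because $\rho>T$ and $R$ is large. This proves (i).

We have $w(r)=w(u)$, and \eqref{deriv} gives
\[0\leq w'(r)=\frac{\rho_*^2-\rho^2}{2T}\leq\frac{\rho_*}{T}\leq4.\]
By Lemma \ref{unimodal}(i), $\xi_R\notin I$. Now (ii) follows from Lemma \ref{positive}.

We claim that $\sqrt p\leq W$ on $I$. On $[0,r]$ the function $w$ is increasing, so $\sqrt p\leq w\leq w(u)$. Beyond $r$, the function $\sqrt p$ is decreasing by \eqref{concave}. This proves the claim. Thus, wherever $w'\leq R/2$, we have
\[w''\leq-\frac{R^2}{4W}\leq-64\kappa.\]
For $\xi=r+t\in I$ with $t\geq0$, this gives
\[w(\xi)\leq w(u)+4t-32\kappa t^2.\]
The right side is at most $w(u)+\eta$, and it is at most $w(u)-1$ if $t\geq1$. For $0\leq\xi\leq r$, either $w'(\xi)>R/2$, or the bound on $w''$ holds on all of $[\xi,r]$. Hence
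\[w'(\xi)\geq\min\{R/2,\ 64\kappa(r-\xi)\}.\]
Integrating gives $w(\xi)\leq w(u)$, and $w(\xi)\leq w(u)-1$ if $\xi\leq r-1$. This proves (iii) and (iv).
\end{proof}

\section{Recursion for Gopakumar--Vafa invariants}\label{sec_rec}

\subsection{The variables}
Let $\cR$ be the set of radii $\rho>R$ at which some $v(d,m)$ with $d\leq D$ has a decomposition. By Proposition \ref{wcf}, $\cR$ has $D^{O(1)}$ elements, all at most $W$. We introduce three types of \emph{variables}. Each has a cost, and a \emph{weight} $\wt$ slightly smaller than its cost.
\begin{enumerate}[(A)]
\item The indices $\Omega_{m,d}$ with $1\leq d\leq D$ and $|m|\leq D^3$. The cost is $\delta=d/\kappa$ and the weight is $\delta-3\eta$.
\item The invariants $J(u)$, where $u$ is an admissible class up to twist and $w(u)\leq W$. The cost is $w(u)$ and the weight is $w(u)-4\eta$.
\item The invariants $P^\rho(d,m)$ with $1\leq d\leq D$, $\rho\in\cR$, $\xi\in I$ and $1/\kappa\leq w(\xi)\leq W$. The cost is $w(\xi)$ and the weight is $w(\xi)-2\eta$.
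\end{enumerate}
All costs are at least $1/\kappa=8\eta$, so each weight is at least half the cost. The \emph{inputs} are the variables of type (A) with $|m|\leq33d\sqrt D$.

There are $D^{O(1)}$ variables. This is clear for type (A). For type (B), we have $r\leq W$ and $|e(u)|\leq D^{O(1)}$; up to twist there are $\kappa r$ choices of $H\cdot\ch_2(u)$, and $\chi(u)$ is an integer. For type (C), we have $\xi=\delta/(\rho+\xi/2)\geq1/(2D)$, so the inequalities $0<p(\xi)\leq W^2$ give $|m|\leq D^{O(1)}$.

Expanding \eqref{GVPT}, for $1\leq d\leq D$ we get
\begin{equation}\label{PG}
P_{n,d}=[q^n]\frac{q^2\,\Omega_d(q)}{(1+q)^4}+G_{n,d},
\end{equation}
where $G_{n,d}$ only involves degrees less than $d$. By \eqref{cast}, the right side is a polynomial in variables of type (A). We call its terms \emph{GV terms}. The factors of a GV term have total cost at most $\delta$. If a term of $G_{n,d}$ has only one factor, then that factor has cost at most $\delta-1/\kappa$.

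\subsection{Triangularity}

\begin{proposition}\label{triangular}
Every variable $Y$ which is not an input satisfies an identity
\[Y=\sum_{k\geq1}\ \sum_{Y_1,\dots,Y_k}c(Y_1,\dots,Y_k)\,Y_1\cdots Y_k\]
in variables $Y_i$, with universal coefficients, such that:
\begin{enumerate}[(i)]
\item every term satisfies $\sum_i\wt(Y_i)\leq\wt(Y)-k\eta/2$;
\item for each $k$, we have $\sum|c(Y_1,\dots,Y_k)|\leq D^{O(k)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first make a remark about wall terms. By Lemma \ref{positive}, a wall term vanishes unless each $u_i$ is admissible and the factor $P^\rho(d',m')$, if present, has coordinates in $K$ and cost at least $1/\kappa$. We discard the terms which fail these numerical conditions. By \eqref{super}, each remaining term occurs at a point $\xi_1\in I$, and its factors have total cost at most $w(\xi_1)$. At least one factor is of rank zero. So for a term with $k$ factors,
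\begin{equation}\label{totals}
\text{total weight}\ \leq\
\begin{cases}
w(\xi_1)-(2k+2)\eta&\text{for a wall term},\\
\delta-3k\eta&\text{for a GV term}.
\end{cases}
\end{equation}
In each case below every factor has cost at most $W$, so it is a variable. Sums over $\rho_1$ run over $\cR$.

\smallskip
\textbf{Case 1.} $Y=P^\rho(d,m)$ and $w'(\xi)\leq0$.

By Lemmas \ref{unimodal} and \ref{positive}, $P^R(d,m)=0$. Hence
\[Y=\sum_{\rho_1<\rho}\sW_{\rho_1}(d,m).\]
Here $\xi_1>\xi$, so $w(\xi_1)\leq w(\xi)$. By \eqref{totals}, the weight drops by at least $2k\eta$.

\smallskip
\textbf{Case 2.} $Y=P^\rho(d,m)$ and $w'(\xi)>0$.

We use
\[Y=P_{-m,d}-\sum_{\rho_1\geq\rho}\sW_{\rho_1}(d,m)\]
and expand $P_{-m,d}$ by \eqref{PG}. Since $w$ is increasing on $[0,\xi]$, both $\delta=w(0)$ and $w(\xi_1)$ are at most $w(\xi)$. The weight drops by at least $2k\eta$ for a wall term, and by at least $(3k-2)\eta$ for a GV term.

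\smallskip
\textbf{Case 3.} $Y=\Omega_{m,d}$ is not an input.

By symmetry we may assume that $m<-33d\sqrt D$. Then $m+2<-2Rd$, as $D$ is large. Multiplying \eqref{PG} by $(1+q)^4/q^2$ gives
\[Y=\sum_{n=m-2}^{m+2}\binom{4}{n-m+2}\big(P_{n,d}-G_{n,d}\big).\]
For each of these $n$, the class $v(d,-n)$ has $w'(0)<0$ by \eqref{at0}. As in Case 1, we may substitute
\[P_{n,d}=\sum_{\rho_1}\sW_{\rho_1}(d,-n),\]
and all these wall terms have $w(\xi_1)\leq\delta$. For them the weight drops by at least $(2k-1)\eta$. For a term of $G_{n,d}$ it drops by at least $3(k-1)\eta$ if $k\geq2$, and by at least $1/\kappa$ if $k=1$.

\smallskip
\textbf{Case 4.} $Y=J(u)$.

Choose the twist of $u$ and the class $v=v(d,m)$ as in Proposition \ref{place}. Since $P^R(d,m)=0$, we have
\begin{equation}\label{solve}
P_{-m,d}=\sum_{\rho_1}\sW_{\rho_1}(d,m).
\end{equation}
A wall term with a single factor is a multiple of $J(v+[\oh_X(r')])$ for an integer $r'\geq1$, and it occurs at $\xi_1=r'$. The term with $r'=r$ is $\pm\chi(u,v)J(u)$, and $\chi(u,v)\geq1$. We solve \eqref{solve} for this term and expand $P_{-m,d}$ by \eqref{PG}. Three kinds of terms remain.
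\begin{itemize}
\item A wall term with one factor has $|r'-r|\geq1$. Its cost is at most $w(u)-1$ by Proposition \ref{place}(iv), so the weight drops by at least $1$.
\item A GV term has total cost at most $\delta=w(0)\leq w(u)-1$. The weight drops by at least $1+(3k-4)\eta$.
\item A wall term with $k\geq2$ factors has total cost at most $w(u)+\eta$ by Proposition \ref{place}(iii). Each factor costs at least $8\eta$, so each costs less than $w(u)$. By \eqref{totals}, the weight drops by at least $(2k-3)\eta$.
\end{itemize}

In all four cases the drop is at least $k\eta/2$. This proves (i).

For (ii), a wall term is determined by its radius and its list of factors, because the center of the wall fixes the twist of each $u_i$. So there are $D^{O(k)}$ wall terms with $k$ factors. The centers are at most $2W$, so each $|\chi(u_i,v)|$ is at most $D^{O(1)}$. Similarly, there are $D^{O(k)}$ GV terms with $k$ factors. Each has a coefficient bounded by a coefficient of $(1-q)^{-4k}$ in degree $D^{O(1)}$, hence by $D^{O(k)}$.

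Finally, all the choices above involve only Chern characters, $\kappa$ and $c_2(X)\cdot H$. So the coefficients are universal.
\end{proof}

\begin{corollary}\label{solution}
Let $Y$ be a variable which is not an input. Then $Y$ is a universal polynomial in the inputs of weight less than $\wt(Y)$. It can be computed from them in $D^{O(1)}$ arithmetic operations. Moreover, every variable $Y$ satisfies
\[|Y|\leq e^{\Lambda\,\wt(Y)},\qquad\text{where }\Lambda=2\kappa\,\sigma(D)+O(\log D).\]
\end{corollary}

\begin{proof}
The first claim follows from Proposition \ref{triangular}(i) by induction on the weight.

For the second, compute the variables in order of increasing weight. Each identity is a combination of $D^{O(1)}$ expressions of the form \eqref{jump} or \eqref{PG}. Each such expression is a coefficient of the exponential of a series in two formal variables, multiplied in the case of \eqref{jump} by another such series. In \eqref{jump} the two formal variables record $r_i$ and $\chi(u_i)$. Only exponents of size $D^{O(1)}$ are involved, so this coefficient takes $D^{O(1)}$ operations. By Proposition \ref{triangular}(i), the variables not yet computed can be set to zero during this evaluation.

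For the last claim, an input of degree $d$ has weight at least $d/(2\kappa)$, so it satisfies the bound. Let $D^{C_1k}$ be the bound in Proposition \ref{triangular}(ii). Choose the term $O(\log D)$ so that $D^{C_1}e^{-\Lambda\eta/2}\leq1/2$. By induction on the weight,
\[|Y|\leq\sum_{k\geq1}D^{C_1k}e^{\Lambda(\wt(Y)-k\eta/2)}\leq e^{\Lambda\,\wt(Y)}.\qedhere\]
\end{proof}

\subsection{Proofs of the unconditional theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Take $D=d$. By \eqref{index},
\[\Omega_{m,d}=\sum_{g}\binom{2g+2}{g+1+m}n^d_g.\]
This system is unitriangular, so $n^d_g$ is an integral linear combination of the $\Omega_{m,d}$ with $g+1\leq m\leq d^3$. If $g>33d^{3/2}$, none of these is an input. An input has smaller weight than $\Omega_{m,d}$ exactly when its degree is less than $d$. The theorem follows from Corollary \ref{solution}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{boundary}]
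The potentials $F_0,\dots,F_{g-1}$ determine all GV-invariants of genus less than $g$. By \eqref{cast}, for large $g$ these include all non-zero invariants of degree less than $d_0$. If $d\geq d_0$ and $33d^{3/2}<g$, then Theorem \ref{main} determines the remaining invariants of degree $d$ from those of lower degree. We conclude by induction on $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank_zero}]
For large $C$, the hypothesis of (i) implies that $r\leq R$ and $\sqrt{2r|e(u)|}+3Rr\leq W$. If $u$ is not admissible, then $J(u)=0$ by Lemma \ref{positive}. Otherwise $w(u)\leq\sqrt{2r|e(u)|}+3Rr$, so $J(u)$ is a variable and Corollary \ref{solution} gives (i). Part (ii) follows from the same corollary and \eqref{cast}.
\end{proof}

\section{Growth of BPS indices}\label{sec_growth}

\subsection{The S-duality conjecture}
For $r\geq1$ and $j\in\ZZ/\kappa r\ZZ$, define
\[h_{r,j}(\tau):=\sum_uJ(u)\exp\Big(2\pi i\tau\Big(\kappa\,e(u)-\frac{r\,c_2(X)\cdot H}{24}\Big)\Big).\]
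The sum runs over the rank zero classes, up to twist, with $\ch_1(u)=rH$ and $H\cdot\ch_2(u)+\kappa r^2/2\equiv j$. The exponents of $e^{2\pi i\tau}$ in $h_{r,j}$ lie in a single coset of $\ZZ$. We write $h_r=(h_{r,j})_j$ and use the standard Hermitian norm. Let $\HH$ be the upper half-plane.

Alexandrov and Pioline \cite{AP} conjectured that $h_r$ has an explicit completion which is modular of weight $-3/2$. In Picard rank one, the anomaly equation of this completion is quadratic \cite{AMP}. We only need the following form of the conjecture.

\begin{conjecture}\label{Sdual}
The series $h_r$ converge on $\HH$. There are unitary matrices $U_r$ and holomorphic functions $\theta=\theta^{r_1,r_2}_{j,j_1,j_2}$ on $\HH$, bounded at $i\infty$, with $|\theta(it)|\leq(r_1+r_2)^{O(1)}$ for $t\geq1$, such that the functions on $\HH\times\HH$ defined recursively by
\[\widehat h_{r,j}(\tau,\zeta)=h_{r,j}(\tau)+\sum_{r_1+r_2=r}\ \sum_{j_1,j_2}\int_\zeta^{i\infty}\frac{\theta^{r_1,r_2}_{j,j_1,j_2}(y)\,\widehat h_{r_1,j_1}(\tau,y)\,\widehat h_{r_2,j_2}(\tau,y)}{(-i(\tau+y))^{3/2}}\,\mathrm dy\]
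satisfy $\widehat h_r(-1/\tau,-1/\zeta)=(-i\tau)^{-3/2}\,U_r\,\widehat h_r(\tau,\zeta)$.
\end{conjecture}

In \cite{AP,AMP} the completion is $\widehat h_r(\tau,-\bar\tau)$, and the functions $\theta$ are unary theta series multiplied by constants of polynomial size. We assume Conjecture \ref{Sdual} for the rest of the paper. Put
\[\vartheta_N(\tau):=\max_{r\leq N}\frac{\log^+\|h_r(\tau)\|}{N^2r}.\]

\begin{lemma}\label{invariance}
For any $\gamma\in\mathrm{SL}_2(\ZZ)$, the difference $\vartheta_N(\gamma\tau)-\vartheta_N(\tau)$ tends to $0$ as $N\to\infty$, uniformly on compact subsets of $\HH$.
\end{lemma}

\begin{proof}
We have $\vartheta_N(\tau+1)=\vartheta_N(\tau)$, so it suffices to treat $\gamma\tau=-1/\tau$. Fix $\tau$ and set $b_r=\sup_{t\geq1}\|\widehat h_r(\tau,it)\|$. Let $a_r$ denote either $\|h_r(\tau)\|$ or $\|\widehat h_r(\tau,i)\|$. Note that $\int_1^\infty|\tau+it|^{-3/2}\mathrm dt\leq2$. So there is a constant $B\geq0$ such that, for either choice and all $r\leq N$,
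\[a_r\leq b_r\leq a_r+N^B\sum_{r_1+r_2=r}b_{r_1}b_{r_2}.\]
If $E\geq1$ and $a_r\leq E^r$ for all $r\leq N$, induction gives $b_r\leq E^rN^{(B+1)(r-1)}$. Hence replacing $h_r(\tau)$ by $\widehat h_r(\tau,i)$ changes $\vartheta_N(\tau)$ by $O(N^{-2}\log N)$. The lemma follows from $\|\widehat h_r(-1/\tau,i)\|=|\tau|^{-3/2}\|\widehat h_r(\tau,i)\|$.
\end{proof}

\subsection{The lower bound}
The next proposition is a version of Cardy's argument which is uniform in $r$, in the spirit of \cite{HKS}.

\begin{proposition}\label{cardy}
Let $\varepsilon_N$ be the maximum of $(N^2r)^{-1}\log^+|J(u)|$ over the rank zero classes with $r\leq N$ and $|e(u)|\leq2N^2r$. Then $\liminf_{N\to\infty}\varepsilon_N\geq\pi\kappa/8$.
\end{proposition}

\begin{proof}
Let $\Theta(y)$ be the maximum of $\vartheta_N$ on the line $\Im\tau=y$, and let $2/5\leq y\leq3$. We split $h_r$ into two parts. By \eqref{rk0bound}, there are $N^{O(1)}$ non-zero terms with $e(u)\leq2N^2r$. On the line $\Im\tau=y$, each has absolute value at most
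\[\exp\big((\varepsilon_N+\pi\kappa y/12+o(1))N^2r\big).\]
We bound the remaining coefficients by Cauchy's inequality on the line $\Im\tau=1/3$ and sum a geometric series. Since $4\pi\kappa(y-1/3)>\pi\kappa/4$, we obtain
\begin{equation}\label{theta}
\Theta(y)\leq\max\Big\{\varepsilon_N+\frac{\pi\kappa y}{12},\ \Theta(1/3)-\frac{\pi\kappa}{4}\Big\}+o(1),
\end{equation}
uniformly in $y$.

Finitely many elements of $\mathrm{SL}_2(\ZZ)$ suffice to move each point with $\Im\tau=1/3$ and $|\Re\tau|\leq1/2$ into the strip $\sqrt3/2\leq\Im\tau\leq3$. By Lemma \ref{invariance} and \eqref{theta},
\[\Theta(1/3)\leq\max\{\varepsilon_N+\pi\kappa/4,\ \Theta(1/3)-\pi\kappa/4\}+o(1).\]
Since $\Theta(1/3)$ is finite, it is at most $\varepsilon_N+\pi\kappa/4+o(1)$. Substituting this into \eqref{theta} gives
\[\Theta(y)\leq\varepsilon_N+\pi\kappa/24+o(1)\quad\text{for }2/5\leq y\leq1/2.\]
The map $\tau\mapsto-1/\tau$ sends the segment $\Im\tau=2$, $|\Re\tau|\leq1/2$ into this strip. So the same bound holds for $\Theta(2)$. On the other hand, Lemma \ref{vacuum} with $r=N$ and Cauchy's inequality give $\Theta(2)\geq\pi\kappa/6-o(1)$. Comparing the two bounds proves the proposition.
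\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Let $C$ be the constant of Theorem \ref{rank_zero}. For large $D$, put $N=\lfloor\sqrt{D/(3C)}\rfloor$. Theorem \ref{rank_zero}(i) applies to all the classes in the definition of $\varepsilon_N$, and gives
\[\varepsilon_N=O\big((\sigma(D)+\log D)/\sqrt D\big).\]
By Proposition \ref{cardy}, there is $c_1>0$ such that
\begin{equation}\label{sigma}
\sigma(D)\geq c_1\sqrt D\quad\text{for all large }D.
\end{equation}

Choose an integer $L>4C^2$. For each $k$, let $(m_k,d_k)$ attain the maximum in the definition of $\sigma(L^{k+1})$. Suppose that $d_k\leq L^k$ for all large $k$. Then Theorem \ref{rank_zero}(ii) and \eqref{sigma} give
\[\sigma(L^{k+1})\leq C\big(\sigma(L^k)+\log L^k\big)\leq2C\,\sigma(L^k)\]
for all large $k$. Since $2C<\sqrt L$, this contradicts \eqref{sigma}.

Hence $L^k<d_k\leq L^{k+1}$ for infinitely many $k$. For all large such $k$ we have
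\[|m_k|\leq33\sqrt L\,d_k^{3/2}\qquad\text{and}\qquad\log|\Omega_{m_k,d_k}|\geq c_1d_k^{3/2}.\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFKP} S.~Alexandrov, S.~Feyzbakhsh, A.~Klemm, and B.~Pioline. Quantum geometry and mock modularity. arXiv:2312.12629.

\bibitem{AFKPS} S.~Alexandrov, S.~Feyzbakhsh, A.~Klemm, B.~Pioline, and T.~Schimannek. Quantum geometry, stability and modularity. \emph{Commun. Number Theory Phys.}, 18:49--151, 2024.

\bibitem{CYC} S.~Alexandrov, S.~Feyzbakhsh, A.~Klemm, B.~Pioline, and T.~Schimannek. Pushing the boundaries: new MSW invariants for compact Calabi--Yau threefolds. arXiv:2612.02600.

\bibitem{AKP1} S.~Alexandrov, A.~Klemm, and B.~Pioline. Large order enumerative geometry, black holes and black rings. arXiv:2605.19552.

\bibitem{AKP2} S.~Alexandrov, A.~Klemm, and B.~Pioline. Rank-three D4-D2-D0 invariants on the decantic threefold. arXiv:2612.42376.

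\bibitem{AMP} S.~Alexandrov, J.~Manschot, and B.~Pioline. S-duality and refined BPS indices. \emph{Comm. Math. Phys.}, 380, 2020.

\bibitem{AP} S.~Alexandrov and B.~Pioline. Black holes and higher depth mock modular forms. \emph{Comm. Math. Phys.}, 374, 2020.

\bibitem{BMS} A.~Bayer, E.~Macr\`i, and P.~Stellari. The space of stability conditions on abelian threefolds, and on some Calabi--Yau threefolds. \emph{Invent. Math.}, 206:869--933, 2016.

\bibitem{BMT} A.~Bayer, E.~Macr\`i, and Y.~Toda. Bridgeland stability conditions on threefolds I: Bogomolov--Gieseker type inequalities. \emph{J. Algebraic Geom.}, 23, 2014.

\bibitem{CGL2} H.-L. Chang, S.~Guo, and J.~Li. BCOV's Feynman rule of quintic 3-folds. arXiv:1810.00394.

\bibitem{CGL1} H.-L. Chang, S.~Guo, and J.~Li. Polynomial structure of Gromov--Witten potential of quintic 3-folds. \emph{Ann. of Math.}, 194:585--645, 2021.

\bibitem{CGYZ} H.-L. Chang, S.~Guo, L.~You, and H.~Zhang. Conifold gap for the quintic threefold. arXiv:2609.13921.

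\bibitem{DIW} A.~Doan, E.-N. Ionel, and T.~Walpuski. The Gopakumar--Vafa finiteness conjecture. arXiv:2103.08221.

\bibitem{Fey} S.~Feyzbakhsh. Explicit formulae for rank zero DT invariants and the OSV conjecture. arXiv:2203.10617.

\bibitem{FT0} S.~Feyzbakhsh and R.~P. Thomas. Curve counting and S-duality. \emph{\'Epijournal G\'eom. Alg\'ebrique}, 7, 2023.

\bibitem{FT1} S.~Feyzbakhsh and R.~P. Thomas. Rank $r$ DT theory from rank $0$. arXiv:2103.02915.

\bibitem{FT2} S.~Feyzbakhsh and R.~P. Thomas. Rank $r$ DT theory from rank $1$. arXiv:2108.02828.

\bibitem{GJR} S.~Guo, F.~Janda, and Y.~Ruan. Structure of higher genus Gromov--Witten invariants of quintic 3-folds. arXiv:1812.11908.

\bibitem{HKS} T.~Hartman, C.~Keller, and B.~Stoica. Universal spectrum of 2d conformal field theory in the large $c$ limit. \emph{J. High Energy Phys.}, 09:118, 2014.

\bibitem{Hec} M.~Hecht. The topological string on the quintic to genus 83 and the rank-two D4-D2-D0 indices. arXiv:2610.38473.

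\bibitem{HKMT} M.-x. Huang, A.~Klemm, M.~Mari\~no, and A.~Tavanfar. Black holes and large order quantum geometry. \emph{Phys. Rev. D}, 79:066001, 2009.

\bibitem{HKQ} M.-x. Huang, A.~Klemm, and S.~Quackenbush. Topological string theory on compact Calabi--Yau: modularity and boundary conditions. \emph{Lecture Notes in Phys.}, 757:45--102, 2009.

\bibitem{JS} D.~Joyce and Y.~Song. A theory of generalized Donaldson--Thomas invariants. \emph{Mem. Amer. Math. Soc.}, 217, 2012.

\bibitem{KKV} S.~Katz, A.~Klemm, and C.~Vafa. M-theory, topological strings and spinning black holes. \emph{Adv. Theor. Math. Phys.}, 3, 1999.

\bibitem{KS} M.~Kontsevich and Y.~Soibelman. Stability structures, motivic Donaldson--Thomas invariants and cluster transformations. arXiv:0811.2435.

\bibitem{LLPZ} C.~Li, Z.~Liu, A.~Perry, and X.~Zhao. Generalized Bogomolov--Gieseker inequalities via Frobenius. arXiv:2610.18595.

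\bibitem{Liu} Z.~Liu. Castelnuovo bound for curves in projective 3-folds. arXiv:2407.20161.

\bibitem{LR} Z.~Liu and Y.~Ruan. Castelnuovo bound and higher genus Gromov--Witten invariants of quintic 3-folds. arXiv preprint, 2022.

\bibitem{MS} E.~Macr\`i and B.~Schmidt. Derived categories and the genus of space curves. \emph{Algebr. Geom.}, 7, 2020.

\bibitem{PP} R.~Pandharipande and A.~Pixton. Gromov--Witten/Pairs correspondence for the quintic 3-fold. \emph{J. Amer. Math. Soc.}, 30, 2017.

\bibitem{PT} R.~Pandharipande and R.~P. Thomas. Curve counting via stable pairs in the derived category. \emph{Invent. Math.}, 178, 2009.

\bibitem{Par} J.~Pardon. Universally counting curves in Calabi--Yau threefolds. arXiv:2308.02948.

\bibitem{Rek} N.~Rekuski. An asymptotic $\Gamma$-BMT inequality. arXiv:2610.31399.

\bibitem{Tod} Y.~Toda. Bogomolov--Gieseker type inequality and counting invariants. \emph{J. Topol.}, 6, 2013.

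\end{thebibliography}

\end{document}
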